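# Odd coloring under linear neighborhood complexity: a short proof by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Hatzel, Knauer, McCarty and Ueckerdt used Haussler's packing lemma to prove that graphs of linear neighborhood complexity have bounded improper odd chromatic number. We give a self-contained half-page proof that uses only elementary linear algebra over $\mathbb F_2$. It gives an explicit bound and applies to every set system with linear shatter function.

## 1. Introduction

Graphs are finite and simple. The *neighborhood complexity* $\eta_G(m)$ of a graph $G$ is the maximum of $|\{N(v)\cap A : v\in V(G)\}|$ over all $m$-element sets $A\subseteq V(G)$. An *improper odd coloring* of $G$ is a vertex coloring, not necessarily proper, such that for every non-isolated vertex $v$ some color appears an odd number of times in $N(v)$.

**Theorem 1** (Davies, Hatzel, Knauer, McCarty and Ueckerdt [1, Theorem 1.2]). *For every integer $r$ there is an integer $k(r)$ such that every graph $G$ with $\eta_G(m)\le rm$ for all positive $m$ has an improper odd coloring with at most $k(r)$ colors.*

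### The known proof

To my knowledge, the only previous proof is the one in [1]. Later work on odd colorings, such as [6, 9], concerns particular graph classes. The proof in [1] has five parts:

1. Haussler's packing lemma [4] is quoted. Its standard proof combines an edge bound for unit-distance graphs of set systems of bounded VC-dimension with a random sampling argument [8, Lemma 5.14].
2. The packing lemma gives two vertices with nearly equal neighborhoods ("near-twins") inside any large subset of one side of a suitable bipartite graph.
3. A degeneracy argument in an auxiliary graph gives a large subset that contains no neighborhood of size two.
4. In a minimal counterexample, two near-twins from this subset are deleted and then restored with a common color.
5. General graphs are reduced to bipartite graphs through $G\times K_2$.

### What is new

We give a proof that uses none of these five parts. It establishes the following more general statement.

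**Theorem 2.** *Let $r$ be a positive integer, and let $\mathcal F$ be a set of nonempty subsets of a finite set $V$ such that*

$$|\{e\cap A : e\in\mathcal F\}|\le r|A|\qquad\text{for every nonempty }A\subseteq V. \tag{$*$}$$

*Then $V$ can be colored with at most $2^r$ colors so that in every $e\in\mathcal F$ some color appears an odd number of times.*

Theorem 1 follows, with $k(r)=2^r$, by taking $\mathcal F$ to be the set of distinct nonempty neighborhoods of $G$.

The idea is that $(*)$ forces $\mathcal F$ to be a union of $r$ linearly independent families over $\mathbb F_2$, and each such family needs only one bit of the color.

Each of the three steps below has a precedent. Step 1 is an observation used for rank-width by Fomin, Oum and Thilikos [3, Lemma 1]. The deduction of Step 2 from Step 1 is the partition theorem of Horn [5] and Rado [10], extended to matroids by Edmonds [2]. We prove it in full by a short exchange argument. Step 3 is the device behind Jaeger's 8-flow theorem [7]. The contribution here is the observation that these elementary steps suffice for Theorem 1.

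## 2. Proof of Theorem 2

Identify each subset of $V$ with its characteristic vector in $\mathbb F_2^V$. Rank, span and independence are taken over $\mathbb F_2$. Parts of a partition may be empty.

**Step 1.** *Every $S\subseteq\mathcal F$ satisfies $|S|\le r\cdot\operatorname{rank}S$.*

We may assume $S\neq\emptyset$. Consider the nonzero matrix whose rows are the members of $S$, and let $A\subseteq V$ index a basis of its column space. Every column is a sum of columns indexed by $A$, so two rows that agree on $A$ are equal. Hence the sets $e\cap A$ for $e\in S$ are distinct, and $(*)$ gives $|S|\le r|A|=r\cdot\operatorname{rank}S$.

**Step 2.** *Every $S\subseteq\mathcal F$ has a partition into $r$ linearly independent sets.*

We use induction on $|S|$. Choose a partition $S_1,\dots,S_r$ of $S$ that maximizes $\sum_i\operatorname{rank}S_i$. Let $T$ be the set of members of $S$ that lie in the span of every part.

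If $T=S$ (which covers $S=\emptyset$), then Step 1 gives

$$\sum_i\operatorname{rank}S_i=r\cdot\operatorname{rank}S\ge|S|=\sum_i|S_i|,$$

so every part is independent.

Otherwise, by induction, $T$ has a partition into independent sets $T_1,\dots,T_r$. Suppose some $S_i$ is dependent. Then a nonempty subset of $S_i$ sums to zero, and since $T_i$ is independent, this subset has a member $e\notin T_i$. Removing $e$ from $S_i$ does not change the span of $S_i$. So $e$ lies in the span of every part, as otherwise moving it would increase the sum of the ranks. Thus $e\in T$, and so $e\in T_j$ for some $j\ne i$.

Move $e$ from $S_i$ to $S_j$. No span changes, so the partition is still a maximizer and $T$ is unchanged. But $\sum_h|S_h\cap T_h|$ increases by one. Hence, after at most $|T|$ such moves, every part is independent.

**Step 3.** *The coloring.*

Partition $\mathcal F$ into independent sets $\mathcal F_1,\dots,\mathcal F_r$. For each $i$, the linear system

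$$\sum_{v\in e}x_v=1\qquad(e\in\mathcal F_i)$$

has independent rows, so it has a solution over $\mathbb F_2$. That is, there is a set $X_i\subseteq V$ such that $|e\cap X_i|$ is odd for every $e\in\mathcal F_i$.

Give each $v\in V$ the color $\{i : v\in X_i\}$. This uses at most $2^r$ colors, and each $X_i$ is a disjoint union of color classes. If $e\in\mathcal F_i$, then $|e\cap X_i|$ is odd, so one of these classes meets $e$ in an odd number of elements. ∎

This completes the proof of Theorems 1 and 2.

## 3. Two remarks

Nothing in this section is needed for the proof above.

### The hypothesis is one-sided

The set-system form of the result in [1] is its Lemma 3.2. It assumes that the incidence graph has linear neighborhood complexity, which restricts both $\mathcal F$ and its dual. Theorem 2 restricts only $\mathcal F$, and this is a strictly weaker requirement.

For example, take the $n$ vertex stars of $K_n$ as subsets of $E(K_n)$. They have at most $2m+1\le 3m$ distinct intersections with any set of $m\ge1$ edges. Yet the $\binom n2$ edges lie in pairwise different sets of stars, so the dual has no linear bound independent of $n$.

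### The number of colors

Theorem 1 asserts no particular bound, but one can be read from its original proof. The packing lemma, in the form needed, is as follows.

**Packing lemma** ([4]; see [8, Lemma 5.14]). *For every $r\ge1$ there is $c(r)\ge 1$ with the following property. Let $P$ be a family of subsets of a finite set $S$ that has at most $r|A|$ distinct intersections with each nonempty $A\subseteq S$. If $1\le\delta\le|S|$ and any two members of $P$ differ in at least $\delta$ elements, then $|P|\le c(r)|S|/\delta$.*

The proof in [1] uses $2r(4r+1)\,c(2r)+2$ colors. Since $c(r)$ can be taken polynomial in $r$, this is fewer than $2^r$ for large $r$. A reader who wants a polynomial bound and accepts the packing lemma can combine the near-twin idea of [1] with colors in $\mathbb F_2^d$. This removes parts 3 and 5 of the known proof and saves a factor of order $r$.

**Proposition 3.** *For $r\ge1$, Theorem 1 holds with $k(r)\le 2r\,c(r)$.*

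*Proof.* Write $c=c(r)$ and choose $d$ with $rc<2^d\le 2rc$. For $\varphi:V(G)\to\mathbb F_2^d$ and $e\subseteq V(G)$, put $\varphi(e)=\sum_{v\in e}\varphi(v)$. If $\varphi(e)\ne0$, then some color appears an odd number of times in $e$. We show by induction on $|S|$ that for every set $S$ of nonempty neighborhoods, some $\varphi$ has $\varphi(e)\neq0$ for all $e\in S$. The case $S=\emptyset$ is trivial.

For $S\ne\emptyset$, let $S_v=\{e\in S:v\in e\}$ and $P=\{S_v:v\in V(G)\}$. A member $N(x)$ of $S$ contains some vertex and misses $x$, so $|P|\ge2$. Choose one representative vertex for each member of $P$. The members of $S$ have distinct intersections with the set of representatives, so $|S|\le r|P|$.

Since $v\in N(x)$ if and only if $x\in N(v)$, the family $P$ has at most $r|A|$ distinct intersections with each nonempty $A\subseteq S$. Choose $S_u\ne S_v$ so that $D=S_u\mathbin{\triangle}S_v$ is as small as possible. The packing lemma gives

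$$1\le|D|\le c|S|/|P|\le rc<2^d.$$

Take $\varphi$ for $S\setminus D$ by induction, and pick $a\in\mathbb F_2^d\setminus\{\varphi(e):e\in D\}$. Add $a$ to both $\varphi(u)$ and $\varphi(v)$. This adds $a$ to $\varphi(e)$ for $e\in D$ and leaves $\varphi(e)$ unchanged for $e\in S\setminus D$. All the sums are now nonzero. ∎
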